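# Sharp Entropy Bounds for Vacuum-Bounded States

Claude

*Autonomous unpublished manuscript*

## Abstract

A state of a quantum field is vacuum-bounded if it cannot be distinguished from the vacuum outside a given region. We study the largest entropy $S(E)$ of such a state, for a free massless scalar field with mean energy $E$ and a region of radius $R$. Let $\delta S$ be its excess over the entropy of a rigid box with the same energy, and let $T$ be the temperature of that box. In one dimension we prove that $\delta S=\frac16\ln(4\pi RT)-\frac16+o(1)$ at high energy. Olum had obtained the logarithm as an upper bound, from an ansatz suggested by lattice numerics. In $d\ge3$ space dimensions we prove that $\delta S$ lies between two positive multiples of $(RT)^{d-1}$. This establishes the blackbody law assumed in the application to black hole evaporation. At low energy we prove that $S(E)$ is asymptotic to an explicit multiple of $ER\ln^2(1/ER)$, which confirms a conjecture of Olum and refutes one of Page.

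## I. Introduction

### A. Background

If the radiation from a black hole [1] stays thermal until the last stage of evaporation, then only the final burst can restore a pure state. The usual objection is that the burst has too little energy, in too small a region, to carry the necessary entropy [2,3]. To make this quantitative one must say what it means for a field to be confined to a region that has no walls.

Olum [4] proposed to require that the state agree with the vacuum outside the region. He maximized the entropy numerically on a one-dimensional lattice and observed that the normal modes had nearly evenly spaced wavenumbers. Taking even spacing as an ansatz, he found $\delta S\lesssim\frac16\ln RT$. For the black hole application he assumed that the rigid box is also a good approximation in three dimensions. He later conjectured, on numerical evidence, that the rigid box needed to reproduce the entropy becomes infinitely longer than the region as $E\to0$ [5].

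Page [6,7] posed the same problem in three dimensions. He conjectured that the maximum entropy is finite, and expected it to approach the blackbody value at high energy. For the scalar field at low energy he constructed states with $S\sim(2\pi ER/\gamma)\ln(1/ER)$, where $\gamma\approx12.6$, and conjectured that they are asymptotically optimal.

As far as we know these questions have remained open. The states involved are the strictly localized states of Knight and Licht [8], whose structure is studied further in Ref. [9]. The Bekenstein-type bounds proved since Casini's work [10–13] concern other quantities, namely vacuum-subtracted or relative entropies of a region, and channel capacities. They grow linearly with the energy, so they do not reproduce the blackbody law.

Here we answer the questions above for the free field. We work in the continuum and use no ansatz or numerical input.

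### B. The problem and the results

We consider one real massless scalar field, with a Hamiltonian $H$ that vanishes on the vacuum. For $d\ge3$, space is $\mathbb R^d$ and the inside is the ball $r\le R$. By $d=1$ we mean the model of Ref. [4] with the outer wall removed: space is the half-line, $\phi(0)=0$, and the inside is $[0,R]$. This model is also the spherically symmetric sector of the $d=3$ theory. The problem is the following.

> A density matrix $\rho$ on Fock space is vacuum-bounded if it gives the vacuum expectation value to every observable built from the field and its momentum at $t=0$, $r>R$. Find the supremum $S(E)$ of $S(\rho)=-\mathrm{Tr}\,\rho\ln\rho$ over vacuum-bounded states with $\mathrm{Tr}\,\rho H\le E$.

Requiring $\mathrm{Tr}\,\rho H=E$ gives the same function, since a displacement of the inside field can raise the energy without changing the entropy.

Let $S^{\rm rb}(E)$ be the thermal entropy of the inside region with rigid (Dirichlet) walls, with energy measured from its own ground state. Let $T=1/\beta$ be the corresponding temperature, and put $\tau=RT$ and $\delta S=S(E)-S^{\rm rb}(E)$. The letters $c$ and $C$ denote positive constants which may change from line to line. Unless stated otherwise they depend only on $d$.

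We will show that $\delta S\ge0$ at every energy, and that for large $\tau$,

$$\delta S=\frac16\ln 4\pi\tau-\frac16+O\!\left(\frac{\ln^2\tau}{\tau}\right)\qquad(d=1),\tag{1.1}$$

$$c\,\tau^{d-1}\le\delta S\le C\,\tau^{d-1}\qquad(d\ge3).\tag{1.2}$$

For $ER\to0$ we will show that

$$S(E)=\big(1+o(1)\big)\,\frac{4}{\pi j_*^2}\,ER\,\ln^2\frac1{ER}.\tag{1.3}$$

Here $j_*$ is the first positive zero of the Bessel function $J_{d-2}$ for $d\ge3$, and of $J_1$ for $d=1$.

## II. General considerations

It is convenient to define

$$\Psi(\beta)=\sup_\rho\,[S(\rho)-\beta\,\mathrm{Tr}\,\rho H],$$

where $\rho$ runs over vacuum-bounded states of finite energy. For a rigid box with frequencies $\omega_j$, the corresponding quantity is $\Psi^{\rm rb}(\beta)=\sum_j\psi(\beta\omega_j)$, with $\psi(x)=-\ln(1-e^{-x})$. A thermal oscillator with occupation number $n$ has entropy $g(n)=(1+n)\ln(1+n)-n\ln n$. This function is increasing and concave, and

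$$g(n)\le xn+\psi(x)\qquad\text{for all }x>0.\tag{2.1}$$

### A. Cauchy data

Let $\omega=\sqrt{-\nabla^2}$. For complex Cauchy data $F=(f,p)$, define the positive and negative frequency parts and the norm by

$$F_\pm=\frac{\omega^{1/2}f\pm i\omega^{-1/2}p}{\sqrt2},\qquad\|F\|^2=\|F_+\|^2+\|F_-\|^2.$$

We use only data of finite norm. The Klein-Gordon product and the energy form are

$$(F,F')=i\!\int(\bar fp'-\bar pf')=\langle F_+,F'_+\rangle-\langle F_-,F'_-\rangle,$$

$$\mathcal E(F)=\int\big(|\nabla f|^2+|p|^2\big)=\langle F_+,\omega F_+\rangle+\langle F_-,\omega F_-\rangle.$$

Multiplication by a smooth real function that is constant at large $r$ is bounded in this norm, and is symmetric for the Klein-Gordon product.

With $\Pi$ the field momentum, the smeared field is

$$A(F)=i\!\int(\bar f\,\Pi-\bar p\,\phi)=a(F_+)-a^\dagger(\overline{F_-}).$$

We call $F$ *outside* if it is a norm limit of smooth data with compact support in $r>R$, and *inside* if it vanishes for $r>R$. In a vacuum-bounded state,

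$$\mathrm{Tr}\,\rho A(F)^\dagger A(F)=\|F_-\|^2\qquad\text{for outside }F.\tag{2.2}$$

### B. The normal modes of a state

A vacuum-bounded state of finite energy has finite mean particle number, as we show in Appendix A. The second moments of any state with finite mean particle number can be diagonalized by a unitarily implementable Bogoliubov transformation [14]. Thus there are occupation numbers $n_j\ge0$ and a complete set of modes $U_j$, with $(U_i,U_j)=\delta_{ij}$ and $(U_i,\bar U_j)=0$, such that

$$\mathrm{Tr}\,\rho A(F)^\dagger A(F)=\sum_j\Big[n_j|(F,U_j)|^2+(1+n_j)|(F,\bar U_j)|^2\Big].\tag{2.3}$$

This has three consequences. First, by subadditivity of the entropy,

$$S(\rho)\le\sum_jg(n_j),\tag{2.4}$$

with equality if $\rho$ is Gaussian with zero mean.

Second, taking $F$ of positive frequency in Eq. (2.3) gives the one-particle density matrix, and hence

$$\mathrm{Tr}\,\rho H=\sum_j\Big[n_j\langle U_{j+},\omega U_{j+}\rangle+(1+n_j)\langle U_{j-},\omega U_{j-}\rangle\Big]\ge\sum_jn_j\mathcal E(U_j).\tag{2.5}$$

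Third, Eq. (2.2) gives

$$\sum_jn_j|(F,U_j)|^2\le\|F_-\|^2\qquad\text{for outside }F.\tag{2.6}$$

### C. Comparing sets of modes

For a bounded Hermitian operator $M$ and $t>0$, let $N(t;M)$ be the dimension of its spectral subspace above $t$. Define

$$s(M)=\int_0^\infty g'(t)N(t;M)\,dt,\qquad g'(t)=\ln(1+1/t).$$

This is the sum of $g$ over the positive eigenvalues of $M$, and it increases with $M$. Rotfel'd's inequality [15] states that $\mathrm{tr}\,g(M_1+M_2)\le\mathrm{tr}\,g(M_1)+\mathrm{tr}\,g(M_2)$ for positive matrices and any nonnegative concave $g$. Applying it to positive parts, we have for all Hermitian matrices

$$s(M_1+M_2)\le s(M_1)+s(M_2).\tag{2.7}$$

To a family of data $Y_i$ we attach the form $Q(F)=\sum_i|(F,Y_i)|^2$, which we assume bounded, and the Gram matrix $M_{ik}=(Y_i,Y_k)$. For two such families,

$$Q\le Q'\quad\Longrightarrow\quad N(t;M)\le N(t;M')\ \text{ for all }t>0.\tag{2.8}$$

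Indeed, by Douglas's factorization lemma [16], $Q\le Q'$ implies $Y_i=\sum_kY'_kB_{ki}$ with $\|B\|\le1$. Then $M=B^\dagger M'B$. If $z^\dagger Mz>t\|z\|^2$, then $z'=Bz$ is nonzero and $z'^\dagger M'z'>t\|z'\|^2$. The min-max principle now gives Eq. (2.8). This is a variant of the known monotonicity and interlacing properties of symplectic eigenvalues [17].

## III. One dimension

Extend $\phi$ and $\Pi$ to odd functions of $x$ and put $J=(\Pi+\phi')/\sqrt2$. This is a chiral current on the whole line, with

$$\langle0|J(x)J(y)|0\rangle=-\frac1{2\pi(x-y-i0)^2},\qquad H=\int\Theta\,dx,\qquad\Theta=\tfrac12:\!J^2\!:.$$

We add the point at infinity to make the line a circle. The smeared current $J(q)=\int qJ\,dx$ is defined for smooth $q$ on this circle, and vanishes for constant $q$. Its commutator is $[J(q_1),J(q_2)]=i\int q_1\,dq_2$.

The outside fields are the $J(q)$ with $q$ constant near $[-R,R]$ and constant near infinity. The second condition can be dropped, because flattening $q$ in a shrinking neighborhood of one point converges in the one-particle norm. The outside is therefore the whole arc $|x|>R$, including infinity.

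### A. A position-dependent temperature

Let $b(x)\partial_x$ be a smooth positive vector field on the circle. The coordinate $u=\int dx/b$ has period $\ell=\int_{-\infty}^\infty dx/b$. In this coordinate the energy density is

$$\tilde\Theta=b^2\Theta-\frac1{24\pi}\Big(bb''-\tfrac12b'^2\Big).\tag{3.1}$$

This is the usual Schwarzian transformation law. It has been used in this way to derive energy inequalities [18,19] and to treat inhomogeneous temperature profiles [20]. The change of coordinate is unitarily implemented. Hence $K=\oint\tilde\Theta\,du+\pi/(12\ell)$ is the Hamiltonian of oscillators with frequencies $2\pi m/\ell$, $m=1,2,\dots$, with ground-state energy zero. Explicitly,

$$K=\int b\,\Theta\,dx+k_0,\qquad k_0=\frac\pi{12\ell}-\frac1{24\pi}\int\Big(b''-\frac{b'^2}{2b}\Big)dx.\tag{3.2}$$

The modular transformation of the Dedekind eta function gives

$$\ln\mathrm{Tr}\,e^{-K}=\frac{\pi\ell}{12}-\frac\pi{12\ell}-\frac12\ln\ell+\sum_{m\ge1}\psi(2\pi m\ell).\tag{3.3}$$

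We choose

$$b(x)=\begin{cases}\beta,&|x|\le R,\\ \pi(x^2-a^2)/a,&|x|\ge R,\end{cases}\qquad\frac{\pi(R^2-a^2)}a=\beta,\quad0<a<R.\tag{3.4}$$

The outer piece is the inverse Unruh temperature of the vacuum for the arc $|x|>a$. (Piecewise quadratic weights are also used in Ref. [13], to bound modular energies.) In the coordinate $u$, the lengths of the outside arc and of the circle are

$$w=\frac1\pi\ln\frac{R+a}{R-a},\qquad\ell=2\tau+w.$$

To round the corners we replace $b$ by $\beta+\pi(x^2-R^2)\varsigma(|x|)/a$, where $\varsigma$ is a smooth step from 0 to 1 with $\varsigma'=O(1/\varepsilon)$ and $\varsigma''=O(1/\varepsilon^2)$. For the upper bound the step lies in $[R+\varepsilon,R+2\varepsilon]$, so that $b-\beta$ is nonnegative and supported outside. For the lower bound it lies in $[R-2\varepsilon,R-\varepsilon]$, so that Eq. (3.4) is exact outside. In both cases we let $\varepsilon\to0$ at fixed $\beta$.

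On the outer piece $bb''-\frac12b'^2=-2\pi^2$, and each corner contributes $2\pi R/a$ to $\int b''dx$. Thus

$$k_0\to\frac\pi{12\ell}+\frac{\pi w}{12}-\frac R{6a},$$

and $k_0+\ln\mathrm{Tr}\,e^{-K}$ tends to

$$\Psi_*(\beta)=\frac{\pi\tau}6+\frac16\ln\frac{R+a}{R-a}-\frac R{6a}-\frac12\ln\ell+\sum_{m\ge1}\psi(2\pi m\ell).\tag{3.5}$$

### B. The upper bound

Write

$$K=\beta H+\int(b-\beta)\Theta\,dx+k_0.$$

The middle term is an outside observable, and it is bounded below because $b\ge\beta$ [18,19]. In a vacuum-bounded state it has its vacuum probability distribution, so its mean is zero. All the terms are bounded below and the identity holds on a core for $K$, so it also holds for mean values. Therefore $\mathrm{Tr}\,\rho K=\beta\,\mathrm{Tr}\,\rho H+k_0$.

The Gibbs inequality $S(\rho)\le\mathrm{Tr}\,\rho K+\ln\mathrm{Tr}\,e^{-K}$ now gives, for every $\beta>0$,

$$\Psi(\beta)\le\Psi_*(\beta).\tag{3.6}$$

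### C. A state that nearly attains the bound

We describe a Gaussian state of zero mean by its covariance $V(q)=\langle J(q)^2\rangle$ for real $q$. The Gibbs state $\sigma\propto e^{-K}$ has

$$V_\sigma(q)=\sum_{k\ne0}v(k)|q_k|^2,$$

where the $q_k$ are the Fourier coefficients in an orthonormal basis of $L^2(du)$, and

$$v(k)=\frac k2\coth\frac k2=1+\frac\pi2\int_{-\infty}^\infty\frac{1-\cos ky}{\sinh^2\pi y}\,dy\ \ge1.$$

This state is not vacuum-bounded. Consider instead the state of unit temperature on the infinite $u$ line, with

$$V_\infty(q)=\int q^2du+\frac\pi4\iint\frac{[q(u)-q(u')]^2}{\sinh^2\pi(u-u')}\,du\,du'.\tag{3.7}$$

Place the outside arc at $|u|<w/2$. There $e^{2\pi u}=(x-a)/(x+a)$, so

$$\frac{dx\,dx'}{(x-x')^2}=\frac{\pi^2\,du\,du'}{\sinh^2\pi(u-u')}.$$

Hence $V_\infty$ is exactly the vacuum covariance for $q$ supported on that arc. We will wrap this state around the circle without disturbing the arc.

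Take $\tau$ large enough that $w<\ell/2$. Choose a smooth function $\chi$ which equals 1 for $|u|\le\ell/4$, vanishes for $|u|\ge3\ell/4$, and satisfies

$$\sum_m\chi(u+m\ell)^2=1,\qquad|\chi'|\le C/\ell.$$

Also choose a smooth function $\mu$ supported on the inside arc, with $\oint\mu\,du=1$ and $0\le\mu\le1/(\ell-w-1)$. For periodic $q$ define

$$V_\rho(q)=V_\infty(\chi\tilde q),\qquad\tilde q=q-\oint\mu q\,du.$$

The map $q\mapsto\chi\tilde q$ preserves commutators, because

$$\int\chi\tilde q_1\,d(\chi\tilde q_2)=\int\chi^2\tilde q_1\,d\tilde q_2+\frac12\int\tilde q_1\tilde q_2\,d(\chi^2)=\oint q_1\,dq_2.$$

So $V_\rho$ defines a Gaussian state $\rho$. If $q$ is constant on the inside, then $\chi\tilde q$ is a single copy of $\tilde q$ supported in $|u|\le w/2$. Thus $\rho$ is exactly vacuum-bounded.

To compare $\rho$ with $\sigma$, insert $\chi\tilde q$ in Eq. (3.7) and sum over periods, as in the standard IMS localization formula. The result is

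$$V_\rho(q)=V_\sigma(q)+\frac1\ell\Big(\oint\tilde q\,du\Big)^2+\Delta(\tilde q),\tag{3.8}$$

$$\Delta(q)=\frac\pi4\oint du\int_{-\infty}^\infty du'\,q(u)q(u')\,\frac{\sum_m[\chi(u+m\ell)-\chi(u'+m\ell)]^2}{\sinh^2\pi(u-u')}.$$

The numerator is at most $C(u-u')^2/\ell^2$. As a form on the circle, $\Delta$ therefore has a smooth kernel bounded by $C/\ell^2$, and

$$|\Delta(q)|\le\eta\oint q^2du,\qquad\eta=C/\ell^2.$$

Since $V_\rho-V_\sigma$ has a smooth kernel, $\rho$ has a finite mean number of $K$ quanta. It is therefore a density matrix on Fock space [14], and its energy density is smooth.

We first estimate the entropy. The first two terms of Eq. (3.8) add up to at least $\oint\tilde q^2du$, so $V_\rho\ge(1-\eta)V_\sigma$. The covariance of a state is the form $Q$ of the family $\sqrt{n_j+1/2}\,U_j$, $\sqrt{n_j+1/2}\,\bar U_j$, whose Gram matrix is diagonal with entries $\pm(n_j+\frac12)$. With the occupation numbers in decreasing order, Eq. (2.8) gives

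$$n_j(\rho)\ge(1-\eta)n_j(\sigma)-\eta/2.$$

By concavity,

$$g\big(n_j(\rho)\big)\ge(1-\eta)\,g\big(n_j(\sigma)\big)-g(\eta/2).$$

We use this for $j\le\ell\ln\ell$. Since $n_j(\sigma)=1/(e^{2\pi j/\ell}-1)$, the remaining modes of $\sigma$ carry entropy $o(1/\ell)$, and $S(\sigma)=O(\ell)$. Hence

$$S(\rho)\ge S(\sigma)-C\,\frac{\ln^2\ell}{\ell}.\tag{3.9}$$

Next we estimate the energy. The difference $\mathrm{Tr}\,\rho K-\mathrm{Tr}\,\sigma K$ is half the trace of $V_\rho-V_\sigma$ on $L^2(du)$. The middle term of Eq. (3.8) has trace

$$\ell\oint\mu^2du-1\le\frac{w+1}{\ell-w-1}=O\!\left(\frac{\ln\ell}\ell\right).$$

As a form in $q$, the last term still has a kernel bounded by $C/\ell^2$, so its trace is $O(1/\ell)$. Together with Eq. (3.9) this gives

$$S(\rho)-\mathrm{Tr}\,\rho K\ge\ln\mathrm{Tr}\,e^{-K}-C\,\frac{\ln^2\ell}\ell.$$

Finally, $\langle\Theta\rangle_\rho$ vanishes outside, so

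$$\mathrm{Tr}\,\rho K-k_0-\beta\,\mathrm{Tr}\,\rho H=\int_{-R}^R(b-\beta)\langle\Theta\rangle_\rho\,dx.$$

The integrand is supported on layers of width $O(\varepsilon)$. There $b-\beta=O(\varepsilon)$, while $\langle\Theta\rangle_\rho=O(1/\varepsilon)$ by Eq. (3.1). So the integral vanishes as $\varepsilon\to0$, and

$$\Psi(\beta)\ge\Psi_*(\beta)-C\,\frac{\ln^2\tau}\tau.\tag{3.10}$$

### D. From fixed temperature to fixed energy

For large $\tau$ we have $a=R-\beta/2\pi+O(\beta/\tau)$, so $\pi w=\ln4\pi\tau+O(1/\tau)$. The function $\Psi^{\rm rb}$ is given by Eq. (3.3) with $\ell=2\tau$. Equations (3.5), (3.6) and (3.10) therefore give

$$\Psi(\beta)-\Psi^{\rm rb}(\beta)=\frac16\ln4\pi\tau-\frac16+O\!\left(\frac{\ln^2\tau}\tau\right).\tag{3.11}$$

Mixtures of vacuum-bounded states are vacuum-bounded, so $S(E)$ is concave and

$$S(E)=\inf_{\beta'>0}\,[\beta'E+\Psi(\beta')].$$

Taking $\beta'=\beta$ gives the upper bound in Eq. (1.1).

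For the lower bound put $\beta'=(1+y)\beta$ with $|y|\le\frac12$. In this range $d^2\Psi^{\rm rb}/d\beta'^2\ge c\tau/\beta^2$, so

$$\beta'E+\Psi^{\rm rb}(\beta')\ge S^{\rm rb}(E)+c\tau y^2.$$

The main term of Eq. (3.11) changes only by $-\frac16\ln(1+y)$. For large $\tau$, the convex function $\beta'E+\Psi(\beta')$ is thus larger at $y=\pm\frac12$ than at $y=0$, and its minimum lies in this range. There $c\tau y^2-\frac16\ln(1+y)\ge-C/\tau$. This completes the proof of Eq. (1.1).

## IV. The excess is at most an area term

Now let $d\ge3$ and $\tau\ge1$, and let $\rho$ be any vacuum-bounded state of finite energy. We will divide its modes into an inner part controlled by the energy and an outer part controlled by Eq. (2.6).

Let $\vartheta$ be a smooth decreasing function, equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$. Introduce an auxiliary coordinate $y\ge0$ and set

$$\chi(\mathbf x,y)=1-\vartheta\Big(\frac{r-R}{\beta+y}\Big)\,\vartheta\Big(\frac yR\Big),\qquad\xi=\chi^{d+1}.$$

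When $\xi$ multiplies Cauchy data we mean its value at $y=0$. There it vanishes for $r\le R+\beta$ and equals 1 for $r\ge R+2\beta$. Put $\zeta=1-\xi^2$.

For any finite set of the modes of $\rho$, we have $\mathrm{diag}(n_j)=M^{\rm in}+M^{\rm out}$, where

$$M^{\rm in}_{ij}=\sqrt{n_in_j}\,(U_i,\zeta U_j),\qquad M^{\rm out}_{ij}=\sqrt{n_in_j}\,(\xi U_i,\xi U_j).$$

By Eq. (2.7),

$$\sum_jg(n_j)\le s(M^{\rm in})+s(M^{\rm out}).\tag{4.1}$$

Our bounds on the two terms will not depend on the finite set chosen.

### A. The inner part

The operator $\zeta\omega^{-1}$ is compact. Write its singular value decomposition as $\sum_k\Omega_k^{-1}|\alpha_k\rangle\langle\alpha'_k|$, with $\Omega_1\le\Omega_2\le\cdots$, and define

$$\lambda_k^\pm(F)=\frac{\langle\alpha'_k,\omega f\rangle\pm i\langle\alpha_k,p\rangle}{\sqrt2}.$$

Then

$$(F,\zeta F)=\sum_k\frac{|\lambda_k^+(F)|^2-|\lambda_k^-(F)|^2}{\Omega_k},\qquad\sum_k|\lambda_k^+(F)|^2\le\mathcal E(F).$$

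Dropping the negative terms bounds $M^{\rm in}$ by a sum of positive rank-one matrices with traces $E_k/\Omega_k$, where $E_k=\sum_jn_j|\lambda_k^+(U_j)|^2$. By Eq. (2.5), $\sum_kE_k\le\mathrm{Tr}\,\rho H$. Equations (2.7) and (2.1) then give

$$s(M^{\rm in})\le\sum_kg(E_k/\Omega_k)\le\beta\,\mathrm{Tr}\,\rho H+\sum_k\psi(\beta\Omega_k).$$

The $\Omega_k^2$ are the min-max values of $\|\nabla f\|^2/\|\zeta f\|^2$. Since $0\le\zeta\le1$ and $\zeta$ vanishes for $r\ge R+2\beta$, each $\Omega_k$ is at least the $k$th Neumann frequency of the ball of radius $R+2\beta$. The lowest Neumann frequency is zero, but Hardy's inequality gives $\Omega_1\ge1/(6R)$. Thus $\psi(\beta\Omega_1)\le\ln(1+6\tau)$.

We now use Weyl's law with its sharp remainder [21]. For either Dirichlet or Neumann conditions, the number of nonzero frequencies below $\Omega$ in a ball of radius $R$ is $w_d(R\Omega)^d+O\big((R\Omega)^{d-1}\big)$, with the same constant $w_d$. Integrating against $\beta\,d\Omega/(e^{\beta\Omega}-1)$ shows that changing the boundary condition alters $\sum\psi$ by $O(\tau^{d-1})$. So does increasing the radius by $2\beta$. Hence

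$$s(M^{\rm in})\le\beta\,\mathrm{Tr}\,\rho H+\Psi^{\rm rb}(\beta)+C\tau^{d-1}.\tag{4.2}$$

### B. The outer part

Let $e_k$ be an orthonormal basis of negative-frequency data. For every $F$ the data $\xi F$ are outside, so Eq. (2.6) gives

$$\sum_jn_j|(F,\xi U_j)|^2\le\|(\xi F)_-\|^2=\sum_k|(F,\xi e_k)|^2.$$

By Eq. (2.8), $N(t;M^{\rm out})$ is at most the largest dimension of a space of negative-frequency data on which $(F,\xi^2F)>t\|F\|^2$. This bound no longer involves the state. Negative-frequency data have $p=i\omega f$, so the condition reads

$$\mathrm{Re}\int(\xi^2+t)\,\bar f\,\omega f\,d^dx<0.\tag{4.3}$$

To make this local, introduce the harmonic extension $\tilde f=e^{-y\omega}f$, for which $\omega f=-\partial_y\tilde f$ at $y=0$. Put $e^{2\theta}=\xi^2+t$ and $W=e^\theta\tilde f$. By Green's identity, the left side of Eq. (4.3) is

$$\mathrm{Re}\int_{y>0}\nabla(e^\theta\bar W)\cdot\nabla(e^{-\theta}W)=\int_{y>0}\big(|\nabla W|^2-|\nabla\theta|^2|W|^2\big).$$

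The Cwikel-Lieb-Rozenblum inequality [22] states that, in dimension $D\ge3$ and for $V\ge0$, the operator $-\nabla^2-V$ has at most $C_D\int V^{D/2}$ negative eigenvalues. We reflect evenly in $y$ and apply it with $D=d+1$. Since

$$|\nabla\theta|=(d+1)\frac{\chi^{2d+1}}{\chi^{2d+2}+t}\,|\nabla\chi|\le(d+1)\,t^{-1/(2d+2)}|\nabla\chi|,$$

we obtain

$$N(t;M^{\rm out})\le C\int_{y>0}|\nabla\theta|^{d+1}\le\frac C{\sqrt t}\int_{y>0}|\nabla\chi|^{d+1}.$$

The first cutoff in $\chi$ has gradient at most $C/(\beta+y)$. At each height $y\le2R$, this gradient is supported in a shell of volume at most $CR^{d-1}(\beta+y)$. The second cutoff contributes a gradient at most $C/R$ on a volume at most $CR^{d+1}$. Thus

$$\int_{y>0}|\nabla\chi|^{d+1}\le C\int_0^{2R}\frac{R^{d-1}dy}{(\beta+y)^d}+C\le C\tau^{d-1}.$$

Since $\int_0^\infty g'(t)\,t^{-1/2}dt$ is finite,

$$s(M^{\rm out})\le C\tau^{d-1}.\tag{4.4}$$

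Equations (2.4), (4.1), (4.2) and (4.4) give $\Psi(\beta)\le\Psi^{\rm rb}(\beta)+C\tau^{d-1}$. At the temperature of the rigid box this yields

$$S(E)\le\beta E+\Psi(\beta)\le S^{\rm rb}(E)+C\tau^{d-1},$$

which is the upper bound in Eq. (1.2).

## V. The excess is at least an area term

### A. Thermal noise added to the vacuum

Let $v_j$ be the real normalized Dirichlet eigenfunctions, extended by zero. Put

$$D_j=\frac{(v_j,\,-i\omega_jv_j)}{\sqrt{2\omega_j}},\qquad m_j=\frac1{e^{\beta\omega_j}-1}.$$

Then $(D_i,D_j)=\delta_{ij}$ and $\mathcal E(D_j)=\omega_j$.

Displace the vacuum by the real data $\sum_j(z_jD_j+\bar z_j\bar D_j)$, and average over independent circular complex Gaussian variables $z_j$ with mean $|z_j|^2$ equal to $m_j$. The sum converges almost surely in energy, and hence in norm, because the data are supported in the ball. The result is a mixture of inside unitaries acting on the vacuum, as in Ref. [6], so it is vacuum-bounded. It is Gaussian with zero mean. Its energy is $\sum_jm_j\omega_j$, exactly that of the rigid box, and

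$$\mathrm{Tr}\,\rho A(F)^\dagger A(F)=\sum_k|(F,e_k)|^2+\sum_jm_j\Big[|(F,D_j)|^2+|(F,\bar D_j)|^2\Big].$$

We drop the terms with $\bar D_j$ and compare with Eq. (2.3). By Eq. (2.8), $S(\rho)\ge s(M)$, where

$$M=\begin{pmatrix}m&B^\dagger\\B&-1\end{pmatrix},\qquad m=\mathrm{diag}(m_j),\qquad B_{kj}=\sqrt{m_j}\,(e_k,D_j).$$

Put $X=B^\dagger B$, so that $X_{jj}=m_j\|D_{j-}\|^2$. On vectors $z\oplus Bz/(1+t)$, the quadratic form of $M-t$ equals that of $m+X/(1+t)-t$. Hence

$$\delta S\ge\int_0^\infty g'(t)\Big[N\Big(t;\,m+\frac X{1+t}\Big)-N(t;m)\Big]dt.\tag{5.1}$$

The integrand is nonnegative, so $\delta S\ge0$ at all energies, for $d=1$ as well as $d\ge3$. This much can also be seen from the minimum output entropy of the classical noise channel [23]. The term $X$ supplies a strict gain.

### B. The gain from the boundary

Let $d\ge3$. We first show that

$$\|D_{j-}\|^2\ge\frac c{R\omega_j}.\tag{5.2}$$

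Let $Y$ be the normalized spherical harmonic in $v_j$, of degree $l$. Rellich's identity, $R\oint|\partial_rv_j|^2=2\omega_j^2$, gives $\partial_rv_j=\pm\sqrt2\,\omega_jR^{-d/2}Y$ on the boundary.

Take $\varphi=h\big(\omega_j(r-R)\big)Y$, where $h$ is a fixed smooth function supported in $(-1,1)$ with $h(0)=1$. Since $R\omega_j\ge\pi$ and $l(l+d-2)\le(R\omega_j)^2$, we have

$$\|\omega^k\varphi\|^2\le C\omega_j^{2k-1}R^{d-1}$$

for $k=0$ and $k=2$, and by interpolation for all $k$ in between. Now use Green's identity and the relation $(\omega-\omega_j)v_j=2\sqrt{\omega_j\omega}\,D_{j-}$:

$$\sqrt2\,\omega_jR^{d/2-1}=\big|\langle(\omega^2-\omega_j^2)\varphi,v_j\rangle\big|\le2\sqrt{\omega_j}\,\|\omega^{1/2}(\omega+\omega_j)\varphi\|\,\|D_{j-}\|\le C\omega_j^{3/2}R^{(d-1)/2}\|D_{j-}\|.$$

This proves Eq. (5.2).

By rotational symmetry, $m$ and $X$ are block diagonal, with one block for each spherical harmonic. Every block contributes a nonnegative amount to Eq. (5.1). Consider a block with $\tau\le l\le2\tau$.

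All its frequencies are at least $l/R\ge T$, so $m\le1/(e-1)<0.6$ there. Radial trial functions on $[R/2,R]$ show that its $k$th frequency obeys $(R\omega)^2\le4\pi^2k^2+4(l+d)^2$. Thus at least $\lfloor\tau\rfloor$ of its frequencies lie below $CT$. By Eq. (5.2), the trace of $X$ over the block is at least a positive constant.

We can therefore choose a multiple $X'$ of this block of $X$ with $0\le X'\le X/2$ and $\mathrm{tr}\,X'=c_0$, for a fixed constant $c_0$ with $0<c_0\le0.4$. The spectrum of $m+X'$ lies in $[0,1]$, where $g'\ge\ln2$. The block then contributes at least

$$\ln2\int_0^1\big[N(t;m+X')-N(t;m)\big]dt=c_0\ln2.$$

There are at least $c\tau^{d-1}$ such blocks. This proves the lower bound in Eq. (1.2).

## VI. Low energies

By the Reeh-Schlieder property, an inside operator can create a particle of arbitrarily low energy. The price is a large negative-frequency part. To measure it, define

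$$\epsilon(\Lambda)=\inf\big\{\langle F_+,\omega F_+\rangle:\ F\text{ inside},\ \|F_+\|=1,\ \|F_-\|^2\le e^\Lambda\big\}.$$

This function is nonincreasing. In Appendix B we prove the following three statements.

**(a)** As $\Lambda\to\infty$,

$$\epsilon(\Lambda)\sim\frac{\pi j_*^2}{4R\Lambda}.\tag{6.1}$$

**(b)** This asymptotic value is reached by admissible data that also obey $\langle F_-,\omega F_-\rangle\le C\sqrt\Lambda\,e^\Lambda/R$.

**(c)** Let $\Lambda\ge1$, and suppose that $\|F_-\|^2\le e^\Lambda\|F_+\|^2$ on an $N$-dimensional space of inside data. If $P$ projects onto their positive-frequency parts, then

$$N\Lambda\le R\,\mathrm{tr}\,P\omega+C\Lambda^{d+1}.$$

### A. The upper bound

Let $\rho$ be vacuum-bounded with energy at most $E$. Let $N(t)$ be the number of its modes with $n_j>t$, and put

$$e(t)=\sum_{n_j>t}\langle U_{j+},\omega U_{j+}\rangle,\qquad\Lambda_t=2\ln(1+t^{-1/2})\ge g'(t).$$

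Equations (2.4) and (2.5) give

$$S(\rho)\le\int_0^\infty\Lambda_tN(t)\,dt,\qquad\int_0^\infty e(t)\,dt\le E.$$

Consider $U=\sum_{n_j>t}z_jU_j$. Since $\|U_+\|^2-\|U_-\|^2=\|z\|^2$, both $\|z\|$ and $\|U_-\|$ are at most $\|U_+\|$. By Eq. (2.6),

$$|(F,U)|\le t^{-1/2}\|z\|\,\|F_-\|\qquad\text{for outside }F.$$

The Riesz representation theorem then gives negative-frequency data $W$, linear in $z$, such that $\|W\|\le t^{-1/2}\|z\|$ and $(F,U-W)=0$ for all outside $F$. Thus $U-W$ is inside. Its positive-frequency part is $U_+$, and

$$\|(U-W)_-\|^2\le e^{\Lambda_t}\|U_+\|^2.$$

The matrix $\langle U_{i+},U_{j+}\rangle$ is at least the identity. So the vectors $U_+$ fill a space of dimension $N(t)$, and the projection $P$ onto it obeys $\mathrm{tr}\,P\omega\le e(t)$. The definition of $\epsilon$ and statement (c) give

$$N(t)\le\frac{e(t)}{\epsilon(\Lambda_t)},\qquad\Lambda_tN(t)\le R\,e(t)+C\Lambda_t^{d+1}\quad(t\le1).$$

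We use the first bound above $t_0=ER/\ln^{d+1}(1/ER)$ and the second below it. Since $\Lambda/\epsilon(\Lambda)$ is increasing,

$$S(\rho)\le E\,\frac{\Lambda_{t_0}}{\epsilon(\Lambda_{t_0})}+C\,ER.$$

As $\Lambda_{t_0}\sim\ln(1/ER)$, Eq. (6.1) gives the upper bound in Eq. (1.3).

### B. A state that attains it

Take $F$ as in statement (b), with $\Lambda$ large. Then $\|F_-\|>1$, since otherwise $\langle F_+,\omega F_+\rangle$ would be at least the positive constant $\epsilon(0)$. Put

$$n=\frac1{\|F_-\|^2-1},\qquad b_1=\sqrt n\,A(F)^\dagger.$$

The operator $b_1$ is built from inside fields. It satisfies $[b_1,b_1^\dagger]=1$ and $\langle0|b_1^\dagger b_1|0\rangle=n$.

We couple $b_1$ to an auxiliary oscillator $b_2$, initially in its ground state, by the beam splitter

$$b_1\to\sqrt{1-\lambda}\,b_1+\sqrt\lambda\,b_2,\qquad b_2\to\sqrt{1-\lambda}\,b_2-\sqrt\lambda\,b_1.$$

This is a weak form of the mode swaps used to extract entanglement [24]. It commutes with all outside observables, so the resulting state $\rho$ of the field is vacuum-bounded. We choose $\lambda$ so that

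$$\lambda n=n_*\equiv\Lambda^{-2}e^{-\Lambda},$$

which makes $\lambda\le\Lambda^{-2}$.

The joint state is pure, so $S(\rho)$ equals the entropy of the auxiliary oscillator. That oscillator ends in a Gaussian state with $\langle b_2^\dagger b_2\rangle=n_*$ and $|\langle b_2b_2\rangle|^2\le\lambda^2n(1+n)$. Its entropy is $g(n')$, where

$$n'(1+n')=n_*(1+n_*)-|\langle b_2b_2\rangle|^2\ge n_*(1-\lambda).$$

Thus

$$S(\rho)\ge\big(1-o(1)\big)\,n_*\Lambda.\tag{6.2}$$

To find the energy, write $a(u)=\alpha b_1+\alpha'b_1^\dagger$ plus a part that commutes with $b_1$ and $b_1^\dagger$. Taking commutators gives

$$\alpha=-\sqrt n\,\langle u,\overline{F_-}\rangle,\qquad\alpha'=-\sqrt n\,\langle u,F_+\rangle.$$

The beam splitter sends $a(u)$ to

$$a(u)-\big(1-\sqrt{1-\lambda}\big)(\alpha b_1+\alpha'b_1^\dagger)+\sqrt\lambda\,(\alpha b_2+\alpha'b_2^\dagger).$$

Applying this to the initial state, we find

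$$\mathrm{Tr}\,\rho\,a^\dagger(u)a(u)\le\lambda|\alpha'|^2+2\lambda^2\big[n|\alpha|^2+(1+n)|\alpha'|^2\big].$$

Therefore

$$\mathrm{Tr}\,\rho H\le n_*(1+2\lambda+2n_*)\langle F_+,\omega F_+\rangle+2n_*^2\langle F_-,\omega F_-\rangle.$$

By (b), the last term is $O(n_*\Lambda^{-3/2}/R)$, so

$$\mathrm{Tr}\,\rho H\le\big(1+o(1)\big)\,n_*\frac{\pi j_*^2}{4R\Lambda}.\tag{6.3}$$

Given $\delta>0$ and a small $E$, fix $\Lambda$ by $E=(1+\delta)n_*\pi j_*^2/(4R\Lambda)$. Then $\Lambda\sim\ln(1/ER)$, and by Eq. (6.3) the state has energy at most $E$. Equation (6.2) gives the lower bound in Eq. (1.3) up to a factor $1+\delta$. Since $\delta$ is arbitrary, Eq. (1.3) follows.

## VII. Discussion

In one dimension, the logarithm found in Ref. [4] is attained, and Eq. (1.1) also fixes the constant term. Equation (3.6) is an explicit bound valid at every temperature. The operator $K/\beta$ has the evenly spaced frequencies of a box of length $\beta\ell/2\approx R+(2\pi T)^{-1}\ln4\pi\tau$. This agrees with Olum's effective length up to the constant inside the logarithm, and explains why his ansatz gave the right coefficient.

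In three dimensions, Eq. (1.2) and Weyl's law give

$$S(E)=\frac43\Big(\frac{2\pi^3}{45}\Big)^{1/4}(ER)^{3/4}+O\big((ER)^{1/2}\big).$$

This is the behavior assumed by Olum and expected by Page. The excess over the rigid box, however, is no longer logarithmic. It is of the order of the area of the sphere in thermal units.

For the final burst of a black hole, Ref. [4] estimates $ER\sim10^{13}$. The leading term is then about $8\times10^9$, far below the entropy of order $10^{38}$ radiated earlier by a primordial black hole evaporating today. For the free scalar field, this argument no longer depends on lattice numerics or on extrapolation from one dimension. It still assumes that the state after evaporation can be modeled as vacuum-bounded.

At low energy, a one-dimensional rigid box of length $L'$ has entropy $S\sim(EL'/\pi)\ln(1/EL')$. Equation (1.3) therefore corresponds to

$$\frac{L'}R\sim\frac4{j_*^2}\ln\frac1{ER},\qquad j_*\approx3.832.$$

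This proves the conjecture of Ref. [5] and gives the rate of divergence. In three dimensions, Eq. (1.3) exceeds the form conjectured in Refs. [6,7] by an unbounded factor. The trial states used there are generated by Hermitian smeared fields, which have $\|F_-\|=\|F_+\|$. The extra logarithm comes from allowing $\|F_-\|\gg\|F_+\|$.

We have not evaluated the constants in Eq. (1.2), or shown that $\delta S/\tau^{d-1}$ has a limit. Two space dimensions and interacting fields are not treated here.

## Appendix A: The particle number is finite

It suffices to treat $d\ge3$, since the half-line is a sector of $d=3$. In this appendix constants may depend on $R$ and on the energy $E$ of the state. Modes with $\omega\ge1$ contain at most $E$ particles, so only low frequencies are at issue.

Write $\|O\|_\rho^2=\mathrm{Tr}\,\rho\,O^\dagger O$. Then $\|a(u)\|_\rho\le\sqrt E\,\|\omega^{-1/2}u\|$. Let $\zeta$ be smooth, compactly supported, and equal to 1 near the ball. For $F$ of positive frequency put $G=\zeta F$. The data $F-G$ are outside and have negative-frequency part $-G_-$. By Eq. (2.2),

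$$\|a(F_+)\|_\rho\le\|G_-\|+\|A(G)\|_\rho\le2\|G\|+2\sqrt E\,\|\omega^{-1/2}G\|\le C\big(\|\zeta f\|_{H^1}+\|\zeta p\|\big).$$

The last step uses Hardy's inequality to bound $\|\omega^{-1}\zeta p\|$. Now square and sum over an orthonormal basis of $F_+$ with $\omega\le1$. The result is at most $C\int_{|k|\le1}d^dk/|k|$, which is finite.

## Appendix B: The least energy of a locally created particle

We use two known facts about conformal symmetry on the one-particle space. Let $\kappa$ be the generator of timelike special conformal transformations. Together with $\omega$ and the dilation generator it spans a representation of $sl(2,\mathbb R)$.

First, each spherical harmonic sector carries the representation familiar from conformal quantum mechanics [25]. In the spectral representation of $\kappa$, on $L^2\big((0,\infty),dx\big)$,

$$\kappa=x,\qquad\omega=-\partial_x\,x\,\partial_x+\frac{\nu^2}{4x},\qquad\nu=d-2+2l.\tag{B1}$$

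The half-line has a single sector, with $\nu=1$. The operator $L_0=\frac12(R\omega+\kappa/R)$ has eigenvalues $\frac12(\nu+1)+k$, $k=0,1,\dots$, in each sector. In all, it has at most $C\Lambda^d$ eigenvalues below $2\Lambda$.

Second, the modular operator of the ball is $e^\Gamma$, with $\Gamma=\pi(\kappa/R-R\omega)$ [26]. In our notation, a vector $u$ equals $F_+$ for some inside $F$ if and only if it lies in the domain of $e^{\Gamma/2}$. In that case

$$\|F_-\|=\|e^{\Gamma/2}u\|.\tag{B2}$$

The use of modular energy to bound the cost of Reeh-Schlieder state preparation also appears in Ref. [27].

For lower bounds on the energy we may assume that $F$ is smooth and supported in the open ball. A small contraction followed by mollification achieves this with arbitrarily small changes in $\|F_\pm\|$ and $\langle F_+,\omega F_+\rangle$. The vector $u=F_+$ is then in the domains of $\omega$ and $\kappa$. If $\|u\|=1$ and $\|F_-\|^2\le e^\Lambda$, Jensen's inequality gives $\langle u,\Gamma u\rangle\le\Lambda$, or

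$$\langle u,L_0u\rangle\le R\langle u,\omega u\rangle+\frac\Lambda{2\pi}.\tag{B3}$$

Summing over an orthonormal basis of the range of $P$, we obtain

$$2\Lambda(N-C\Lambda^d)\le\mathrm{tr}\,PL_0\le R\,\mathrm{tr}\,P\omega+\frac{N\Lambda}{2\pi}.$$

This proves statement (c).

For statement (a), apply the dilation that multiplies $\omega$ by $\pi/(R\Lambda)$ and $\kappa$ by $R\Lambda/\pi$. It turns $\Gamma$ into $\Lambda\Gamma_\Lambda$, where $\Gamma_\Lambda=\kappa-(\pi/\Lambda)^2\omega$. Hence

$$\frac{R\Lambda}\pi\,\epsilon(\Lambda)=\inf\big\{\langle u,\omega u\rangle:\ \|u\|=1,\ \|e^{\Lambda\Gamma_\Lambda/2}u\|^2\le e^\Lambda\big\}.\tag{B4}$$

We must show that this tends to $j_*^2/4$. By continuity of the group representation, $e^{iy\Gamma_\Lambda}\to e^{iy\kappa}$ strongly for each real $y$. Consequently $h(\Gamma_\Lambda)\to h(\kappa)$ strongly for every bounded continuous $h$.

Take admissible vectors $u_\Lambda$ with bounded $\langle\omega\rangle$, along a sequence $\Lambda\to\infty$. Jensen's inequality bounds $\langle\kappa\rangle$ as well. Since $\omega+\kappa$ has compact resolvent, a subsequence converges in norm to a unit vector $u$, with

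$$\langle u,\omega u\rangle\le\liminf\,\langle u_\Lambda,\omega u_\Lambda\rangle.$$

The spectral weight of $u_\Lambda$ on $\Gamma_\Lambda>1+\delta$ is at most $e^{-\delta\Lambda}$. Therefore $u$ vanishes for $x>1$. The lowest eigenvalue of the operator $\omega$ in Eq. (B1) on $(0,1)$, with a Dirichlet condition at $x=1$, occurs for the smallest $\nu$. It equals $j_*^2/4$, with eigenfunction $J_\nu(j_*\sqrt x)$. This proves the lower bound in (a).

For the upper bound, choose a unit vector $u\in C_c^\infty(0,1)$ in the lowest sector, with $\langle u,\omega u\rangle\le j_*^2/4+\delta$. Choose a smooth function $h$ equal to 1 on the support of $u$ and supported in $(-1,x_0)$, with $x_0<1$. Write $h(x)=\int\hat h(y)e^{iyx}dy$ and define

$$u_\Lambda=\int\hat h(y)\,e^{-y^2/\Lambda^2}e^{iy\Gamma_\Lambda}u\,dy=h_\Lambda(\Gamma_\Lambda)u.$$

In the next two estimates the constants depend on $u$ and $h$. The function $h_\Lambda$ is $h$ convolved with a Gaussian of variance $2/\Lambda^2$, so $|h_\Lambda(x)|e^{\Lambda x/2}\le Ce^{\Lambda x_0/2}$. Thus

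$$\|e^{\Lambda\Gamma_\Lambda/2}u_\Lambda\|^2\le Ce^{\Lambda x_0}=o(e^\Lambda).$$

The adjoint action of $i\Gamma_\Lambda$ on the three generators has bounded matrix elements and eigenvalues $0$ and $\pm2\pi/\Lambda$. It follows that

$$\|\omega\,e^{iy\Gamma_\Lambda}u\|\le C(1+y^2)e^{2\pi|y|/\Lambda},\qquad\omega\,e^{iy\Gamma_\Lambda}u\to\omega\,e^{iy\kappa}u.$$

Since $e^{-y^2/\Lambda^2+2\pi|y|/\Lambda}\le e^{\pi^2}$ and $\hat h$ decreases rapidly, dominated convergence gives $u_\Lambda\to h(\kappa)u=u$ and $\omega u_\Lambda\to\omega u$. After normalization, $u_\Lambda$ is admissible in Eq. (B4) for large $\Lambda$. This proves (a).

For statement (b), take nearly optimal data for the radius $R(1-\Lambda^{-1/2})$ and the parameter $\Lambda-1$. Convolve them with a smooth nonnegative bump of unit integral and radius $R\Lambda^{-1/2}$. The result is inside. In momentum space, $F_\pm$ are multiplied by a function $\hat\varphi$ with

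$$|\hat\varphi|\le1,\qquad|1-\hat\varphi|^2\le\frac{CR\omega}{\sqrt\Lambda},\qquad\omega|\hat\varphi|^2\le\frac{C\sqrt\Lambda}R.$$

The first inequality shows that neither $\|F_-\|$ nor the energy of $F_+$ increases. The second shows that $\|F_+\|\to1$. The third gives the required bound on the energy of $F_-$. Normalizing $F_+$ completes the proof.
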